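\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sg}{\mathsf g}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\begin{center}
{\Large\bf On type-I condensation and critical exponents of the\\ Hartree Bose gas in a random potential in three dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

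\begin{abstract}
We study a Bose gas on $\Z^3$ in a bounded random potential, with an on-site repulsion treated in the self-consistent Hartree approximation. The strengths of the potential and of the repulsion are arbitrary and independent of the volume. At every sufficiently high temperature we prove that there is a sharp transition to a Bose--Einstein condensate of type I. In contrast to the ideal gas, the condensate is spatially extended, and the Lifshitz tail is replaced by a van Hove edge. We also show that the critical exponents of the condensate density, the susceptibility, the correlation length, the critical isotherm and the two-point function are those of the gas without disorder, as the Harris criterion predicts.
\end{abstract}

\section{Introduction}

A Bose gas shows generalized Bose--Einstein condensation (BEC) if a positive fraction of its particles occupies one-particle states of arbitrarily small energy. The condensation is of type I, II or III according to whether finitely many, infinitely many or none of these states are macroscopically occupied. For the ideal gas among random impurities, Kac and Luttinger \cite{KL} conjectured that the ground state is macroscopically occupied. Kerner, Pechmann and Spitzer \cite{KPS} reduced this to a lower bound $N^{-1+\eta_1}$ on a spectral gap, $N$ being the particle number. Sznitman \cite{Szn} proved such a bound for hard Poisson obstacles.

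The condensate of the ideal gas lives in a rare well of the potential, where the particle density diverges, and one does not expect it to survive a repulsion of fixed strength. Indeed, type-I BEC is known to persist for interactions that vanish fast enough with the volume \cite{BKP,BKPS}, while stronger interactions exclude condensation into localized states \cite{KP,BKPS}. This leaves open what replaces the Kac--Luttinger condensate.

The physics literature makes two predictions. First, the repulsion screens the rare wells, and condensation takes place in an extended state \cite{HFA,BM}. Second, by the Harris criterion \cite{Har}, disorder does not alter the critical exponents if the correlation length exponent of the clean system exceeds $2/d$; see \cite{AKY} for theories with many components. Rigorous work on the second prediction includes the inequality of \cite{CCFS}, pinning models \cite{Ale,Ton}, and planar Ising models with quasi-periodic \cite{GM} or weak random \cite{OAI} couplings.

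In this paper we prove both predictions for the three-dimensional Bose gas in the Hartree approximation, at high temperature and correspondingly high density. We also verify a gap bound of the form required in \cite{KPS} for the self-consistent Hamiltonian and show that the condensation is of type I. The main difficulty is that the potential is not a small perturbation near the critical point: the sample contains arbitrarily large regions that are locally condensed, and others that are locally normal.

Section~\ref{S2} contains the model and the results. In Section~\ref{S3} we rewrite the Hartree equation in terms of an electrical network and derive maximum principles. Section~\ref{S4} is the core of the proof: there we show that the condensate wave function stays comparable to a constant, uniformly up to the critical point. The theorems are deduced in Section~\ref{S5}, and auxiliary estimates are collected in Appendix~\ref{SA}.

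The outside tools we use are the variational principles for networks \cite{LP}, the Harnack inequality of Andres, Deuschel and Slowik \cite{ADS}, Borell's inequality \cite{Bor}, and Moser's idea of estimating the logarithm of a positive solution \cite{Mos}. Self-consistent equations of the present kind on inhomogeneous graphs were studied, for classical spins, in \cite{BCD}.

\section{Model and results}\label{S2}

Let $(\Delta\varphi)_x=\sum_{y\sim x}(\varphi_y-\varphi_x)$ and $\cB(E)=(e^{\beta E}-1)^{-1}$. Given a potential $V$, a coupling $g>0$, a chemical potential $\mu$ and a symmetry-breaking field $\lambda\in[0,1]$, the \emph{Hartree equations} for the effective potential $m$ are
\begin{equation}\label{H}
h=-\Delta+m>0,\qquad hu=\lambda,\qquad m_x=V_x-\mu+g\big(\cB(h)(x,x)+\beta^{-1}u_x^2\big).
\end{equation}
The one-particle density matrix is $\cB(h)+\beta^{-1}|u\rangle\langle u|$. These equations arise from the $n$-component Bose--Hubbard model with interaction $\frac g{2n}\sum_xN_x^2$ as $n\to\infty$. We take them as the definition of the model.

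\begin{assumptions}\label{ass}\
\begin{enumerate}[(i)]
\item $V_x=F(\zeta_x)$, where the $\zeta_x$, $x\in\Z^3$, are independent standard Gaussian variables and $F$ is bounded and Lipschitz.
\item The reduced chemical potential $a:=\beta\mu/g+\beta/2$ lies in a compact interval $J\subset(0,\infty)$ whose interior contains $a_0:=(-\Delta)^{-1}(0,0)$.
\item $\beta\le\beta_0$, where $\beta_0=\beta_0(F,g,J)>0$ is determined in the proofs.
\end{enumerate}
\end{assumptions}

Condition (i) allows every law that is supported on a compact interval and has a density bounded below there, for instance the uniform law of any width.

On the torus $\Lambda_L=(\Z/L\Z)^3$, identified with a cube in $\Z^3$, equation \eqref{H} with $\lambda=0$ has a unique solution $h_L$. Let $E_L^1\le E_L^2\le\dots$ be its eigenvalues, $\varphi_L^1$ its normalized ground state, and $n_L^j=\cB(E_L^j)$ the occupation numbers. On $\Z^3$ there is a unique bounded solution for each $\lambda>0$, see Lemma~\ref{A1}. For this solution we put
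\[
M:=\exp\E\log u_0,\qquad \xi:=(M/\lambda)^{1/2},\qquad \mathcal N(E):=\E\,\mathbf 1_{[0,E]}(h)(0,0).
\]
The condensate density and the susceptibility are the monotone limits (see Lemma~\ref{Lq})
\[
\rho_0(\mu):=\lim_{\lambda\downarrow0}\beta^{-1}\E\,u_0^2,\qquad \chi(\mu):=\lim_{\lambda\downarrow0}\lambda^{-1}\E\,u_0 .
\]
Assumptions~\ref{ass} are in force in the following three theorems. We write $|x|$ for the maximum norm and $\jp x=1+|x|$.

\begin{theorem}[Type-I BEC]\label{T1}
There is a non-random $\mu_c$, with reduced value $a_c=a_0+O(\beta)$, such that $\rho_0(\mu)>0$ if and only if $\mu>\mu_c$. For each $\mu$, almost surely,
\[
\lim_{L\to\infty}\frac{n_L^1}{L^3}=\rho_0(\mu),\qquad
\lim_{t\downarrow0}\limsup_{L\to\infty}\frac1{L^3}\sum_{j\ge2:\,E_L^j\le t}n_L^j=0 .
\]
If $\mu>\mu_c$ and $\delta>0$, then almost surely $E_L^2-E_L^1\ge L^{-2-\delta}$ for all large $L$, and $\sum_{x\in A_L}|\varphi_L^1(x)|^2\to0$ for every sequence of sets with $|A_L|=o(L^3)$.
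\end{theorem}

\begin{theorem}[Absence of a Lifshitz tail]\label{T2}
Uniformly in $\mu$ and $\lambda\in(0,1]$, one has $\E(u_0/M)^p\le C_p$ for all $p\in\mathbb R$, and
\[
\mathcal N(E)\le CE^{3/2}\quad(E>0),\qquad \mathcal N(E)\ge cE^{3/2}\quad(C\xi^{-2}\le E\le c).
\]
\end{theorem}

\begin{theorem}[Critical exponents]\label{T3}
As $\mu\downarrow\mu_c$, $\mu\uparrow\mu_c$ and $\lambda\downarrow0$, respectively,
\[
\rho_0(\mu)=(\mu-\mu_c)^{1+o(1)},\qquad \chi(\mu)=(\mu_c-\mu)^{-2+o(1)},\qquad \E\,u_0\big|_{\mu=\mu_c}=\lambda^{1/5+o(1)} .
\]
Moreover, $\lim_{\lambda\downarrow0}\xi$ equals $(\mu_c-\mu)^{-1+o(1)}$ as $\mu\uparrow\mu_c$ and is infinite for $\mu\ge\mu_c$. The length $\xi$ is the correlation length: uniformly in $\mu$ and $\lambda$, and for all $p,\delta>0$,
\[
\frac c{\jp x}\le\E\,h^{-1}(0,x)\le\frac C{\jp x}\quad(|x|\le c\xi),\qquad
\E\,h^{-1}(0,x)\le\frac{C_{p,\delta}}{\jp x^{p}}\quad(|x|\ge\xi^{1+\delta}).
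\]
\end{theorem}

\begin{remark}
These are the exponents of the clean Hartree gas, and except for the first they are not of mean-field type in combination: the correlation length exponent is $1$ and the susceptibility exponent is $2$. We do not treat finitely many components, low temperatures, or the continuum. Discrete laws such as Poisson or Bernoulli are excluded because we use Gaussian isoperimetry.
\end{remark}

\section{Maximum principles}\label{S3}

Until Section~\ref{S5}, constants depend only on $F$, $g$ and $J$. Put $\tau=\beta/g\le1$ and write
\[
\cB(E)=\frac1{\beta E}-\frac12+\Theta(\beta E).
\]
The function $\Theta$ is analytic in $|t|<2\pi$, and $0\le\Theta\le\frac12$, $0\le\Theta'\le\frac1{12}$ on $[0,\infty)$.

Fix $\lambda\in(0,1]$. We call $u$ \emph{admissible} if $0<\inf u\le\sup u<\infty$. Such a $u$ determines $m=(\Delta u+\lambda)/u$, the operator $h=-\Delta+m\ge\lambda/\sup u$, and $G=h^{-1}$. Then \eqref{H} becomes
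\begin{equation}\label{frozen}
\cF[u]_x:=G(x,x)+u_x^2-\tau m_x=a-\tau W_x,
\end{equation}
where $W_x=V_x+g\,\Theta(\beta h)(x,x)$. Let $D=\|F\|_\infty+1+g/2$. When $W$ is instead a prescribed function with $|W|\le D$, we call \eqref{frozen} the \emph{frozen equation}. By Lemma~\ref{A1} it has a unique admissible solution, and
\begin{equation}\label{apriori}
|m_x|\le C,\qquad c\le G(x,x)\le C,\qquad c\lambda\le u_x\le C,\qquad u_x\ge cu_y\quad(x\sim y).
\end{equation}

For a normalization $M>0$ put $U=u/M$ and $\xi=(M/\lambda)^{1/2}$. Give each lattice edge $xy$ the conductance $c_{xy}=U_xU_y$. Join each $x$ to an extra vertex $\partial$ by an edge of conductance $k_x=U_x/\xi^2$, and extend functions by $0$ to $\partial$. The Laplacian of this network is
\[
(A\varphi)_x=\sum_{y\sim x}c_{xy}(\varphi_x-\varphi_y)+k_x\varphi_x,\qquad A=UhU .
\]
Its Green function $\sg=A^{-1}$ satisfies $G(x,y)=U_x\sg(x,y)U_y$ and $\sg k=1$.

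The numbers $p_x(e)=c_e(\nabla_e\sg(x,\cdot))^2/\sg(x,x)$ form a probability distribution on the edges of the network. Let $\bar\varphi_e$ be the mean of $\varphi$ over the two ends of $e$, and define
\[
(P\varphi)_x=\sum_ep_x(e)\bar\varphi_e,\qquad
\cL\varphi=\tau U^{-2}A\varphi+2G(x,x)(\varphi-P\varphi)+2u^2\varphi .
\]
For $f=\sg(x,\cdot)$ the discrete product rule gives $\sum_ec_e\bar\varphi_e(\nabla_ef)^2=\jp{f\varphi,Af}-\frac12\jp{f^2,A\varphi}$. Hence, for bounded $b$,
\begin{equation}\label{pot}
\cL(\sg b)_x=\tau U_x^{-2}b_x+U_x^2\sum_z\sg(x,z)^2b_z+2u_x^2(\sg b)_x .
\end{equation}
The kernel of $\cL$ decays exponentially and is non-positive off the diagonal, and $\varkappa:=\cL1$ has a positive infimum. Therefore $\cL$ obeys the \emph{maximum principle}: if $\psi$ is polynomially bounded and bounded above, and $\cL\psi\le0$, then $\psi\le0$. In particular $\Gamma:=\cL^{-1}$ has a non-negative kernel.

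\begin{lemma}\label{Lcomp}
Let $u,u'$ be admissible, let $r=(u'/u)^2$, and let $\cL$ be built from $u$. Then
\begin{equation}\label{tangent}
\cL(r-1)\le2r\,(\cF[u']-\cF[u]),\qquad \cL(r^{-1}-1)\le2r^{-1}(\cF[u]-\cF[u']).
\end{equation}
In particular, $\cF[u']\le\cF[u]$ implies $u'\le u$, and $\cL$ is the derivative of $\cF$ with respect to $\log u$.
\end{lemma}

\begin{proof}
Put $r_\partial=1$, $\varphi=r-1$ and $\psi=r^{-1}-1$. The conductances of $u'$ are $c_{yz}\sqrt{r_yr_z}$, and $m_x'-m_x=U_x^{-2}\sum_yc_{xy}(\sqrt{r_y/r_x}-1)$, where the sum includes $y=\partial$. From $\frac12(1-t^{-1})\le\sqrt t-1\le\frac12(t-1)$ we get
\[
\frac{(A\varphi)_x}{2r_xU_x^2}\le m_x-m_x'\le-\frac{r_x(A\psi)_x}{2U_x^2}.
\]
The number $\sg(x,x)$ is the effective resistance between $x$ and $\partial$. Insert the old potential into Dirichlet's principle and the old current into Thomson's principle, and bound geometric by arithmetic means. This gives
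\[
\frac{r_x}{1+(P\varphi)_x}\le\frac{G'(x,x)}{G(x,x)}\le r_x\big(1+(P\psi)_x\big).
\]
Since $t^{-1}\ge2-t$, it follows that
\[
r_x^{-1}(\varphi-P\varphi)_x\le\frac{G'(x,x)}{G(x,x)}-1\le-r_x(\psi-P\psi)_x .
\]
Finally, $u^2\varphi/r\le u'^2-u^2=-u^2r\psi$. Adding the three pairs of inequalities proves \eqref{tangent}.
\end{proof}

At fixed $u$, the function $\cF[u]$ decreases with $\lambda$. Multiplying $u$ and $\lambda$ by the same factor leaves $h$ unchanged. So the solutions of the frozen equation satisfy
\begin{equation}\label{lam}
(\lambda'/\lambda)\,u_\lambda\le u_{\lambda'}\le u_\lambda\qquad(\lambda'\le\lambda).
\end{equation}

In the Hartree equation $W$ depends on $u$, and the linearization becomes
\[
\cL_q=\cL-TU^{-2}A,\qquad T(x,z)=\beta\,\partial_{m_z}\Theta(\beta h)(x,x).
\]
This operator need not be non-positive off the diagonal. It nevertheless has a maximum principle.

\begin{lemma}\label{Lq}
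Let $u$ solve \eqref{H} with $|V|\le\|F\|_\infty+1$. If $\beta$ is small, then $\cL_q$ obeys the maximum principle, $\varkappa_q:=\cL_q1$ lies between $\varkappa/2$ and $2\varkappa$, and
\begin{equation}\label{deriv}
\partial_a\log u=\cL_q^{-1}1,\qquad 0\le\lambda\,\partial_\lambda\log u\le1,\qquad 0\le\cL_q^{-1}(y,x)\le CG(y,x)\frac{u_x}{u_y}.
\end{equation}
\end{lemma}

\begin{proof}
Let $d$ be the graph distance. The power series of $\Theta$ and $\|h\|\le C$ give $|T(x,z)|\le(C\beta)^{2d(x,z)+2}$. Let $I(x,z)=\mathbf 1_{d(x,z)\le1}$. Then $X:=TU^{-2}A$ satisfies $|X|\le\sum_{n\ge1}(C\beta)^{2n}I^n$ entrywise.

By \eqref{apriori} we can write $\cL=C_0-N$ with a constant $C_0$ and a kernel $N\ge2\Pi$, where $\Pi=c\tau I$. The kernel $\mathcal R=(C_0-\Pi)^{-1}$ is non-negative and $\mathcal R\Pi\le C_0\mathcal R$. Since $\beta^2/\tau=\beta g$ is small,
\[
\mathcal R|X|\le\sum_{n\ge1}(C\beta^2/\tau)^n\,\mathcal R\Pi\le\mathcal R\Pi .
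\]
Hence $\mathcal R\cL_q=1-\mathcal R(N-\Pi+X)$ is the identity minus a non-negative kernel. Next, \eqref{apriori} gives $|X1|=|T(\lambda/u)|\le\tau\lambda/(2u)$, while $\varkappa\ge\tau\lambda/u+2u^2$. This proves the bounds on $\varkappa_q$ and shows $\varkappa_q\ge2u^2$. As $\inf\mathcal R\varkappa_q>0$, the maximum principle follows.

The solution is differentiable in the parameters by Lemma~\ref{A1}, which gives the first formula in \eqref{deriv}. Scaling $u$ and $\lambda$ together gives $\cL_q(1-\lambda\partial_\lambda\log u)=2u^2$, and $0\le2u^2\le\varkappa_q$ yields the second. Finally, $G(y,x)\ge c^{d(x,y)+1}$ by \eqref{apriori}. So \eqref{pot} gives
\[
\cL_q\,\sg(\cdot,x)\ge U_x^{-2}\big(G(\cdot,x)^2-|T(\cdot,x)|\big)\ge cU_x^{-2}\delta_x,
\]
and the third follows from the maximum principle.
\end{proof}

\section{Uniform regularity of the condensate}\label{S4}

This section concerns the frozen equation. Let $Q(x,r)=\{y:|y-x|\le r\}$. For $S\ge2$ and $\gamma>0$ put $\sigma(x)=S\jp x^\gamma$, so that $\sigma(z)\le\sigma(x)\jp{z-x}^\gamma$. We call $U=u/M$ \emph{$(S,\gamma)$-regular with bound $K$} if
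\[
Z(x,r):=\avg_{Q(x,r)}(U^8+U^{-8})\le K\qquad\text{for all $x$ and all integers }r\ge\sigma(x).
\]
We always have $K\le10$. Regularity implies $U_x^{\pm1}\le C\sigma(x)$, and with \eqref{apriori} also $M\le C$ and $\xi\ge c$.

Constants and exponents do not depend on $S$, $\gamma$, $\tau$ or $\lambda$. Since $\sigma\ge2$, constants can be absorbed into powers of $\sigma$. We assume $\gamma\le\gamma_0$, where $\gamma_0>0$ is decreased finitely many times, each time after the exponents involved have been fixed.

\subsection{The linear response}

The trivial bound $\Gamma(y,x)\le CU_x^2\sg(y,x)$ is not square summable uniformly in $\xi$. Screening improves it enough.

\begin{lemma}\label{Lgain}
Let $U$ be $(S,\gamma)$-regular and put $\ell:=2+(M^2+\xi^{-1})^{-1}$. Then
\begin{equation}\label{kill}
\sigma^{-C}\ell^{-1}\le\varkappa\le\sigma^C\ell^{-1}.
\end{equation}
Moreover, there is $\alpha_1>0$ such that for all $y$ and $R\ge1$,
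\begin{equation}\label{gain}
\sum_{x:\,R\le\jp{x-y}<2R}\Gamma(y,x)^2\le(\sigma(y)R^\gamma)^C\,R^{-\alpha_1}.
\end{equation}
\end{lemma}

\begin{proof}
The labels (a)--(d) and the constants $C_1,c_0,\alpha$ refer to Lemma~\ref{A2}. By \eqref{pot} with $b=k$,
\[
\varkappa_x=\frac\tau{\xi^2U_x}+U_x^2\sum_z\sg(x,z)^2k_z+2M^2U_x^2 .
\]
Split the sum at distance $r=\max(\xi,\sigma(x)^{C_1})$. By (a), (b) and $\sg k=1$, it is at most $Cr/\xi^2+C/r\le\sigma(x)^C/\xi$. It is at least $\sigma(x)^{-C}/\xi$: use (c) if $c_0\xi\ge\sigma(x)^{C_1}$, and the term $z=x$ otherwise. This proves \eqref{kill}.

\emph{Step 1: a pointwise bound.} We claim that
\begin{equation}\label{pointwise}
\Gamma(y,x)\le\sigma(x)^C\jp{x-y}^{-1}\min(\jp{x-y},\xi)^{-\alpha_1}.
\end{equation}
Let $r_i=2^i\sigma(x)^{C_2}$ with $C_2\ge C_1$ large. Let $n$ be the largest $i\ge1$ with $8r_i\le c_0\xi$, or $n=0$ if there is none. Let $\nu_i$ be the uniform distribution on $Q(x,r_i)$. For a small constant $\eta$ put
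\[
t_i=(1-\eta)^i,\qquad b=\delta_x-\sum_{i=1}^n\eta\,t_{i-1}\nu_i .
\]
Given $y$, let $j$ be the largest $i\in\{1,\dots,n\}$ with $8r_i\le|y-x|$, or $j=0$ if there is none. For $f=\sg(y,\cdot)^p$ with $p\in\{1,2\}$,
\[
\jp{f,b}=t_jf(x)+\sum_{i\le j}\eta\,t_{i-1}\big(f(x)-\jp{f,\nu_i}\big)-\sum_{i>j}\eta\,t_{i-1}\jp{f,\nu_i}.
\]
By (d), the first sum has modulus at most $C\eta f(x)\sum_{i\le j}t_{i-1}2^{-\alpha(j-i)}\le C\eta t_jf(x)$, provided $1-\eta\ge2^{-\alpha/2}$. The second sum is present only if $j<n$. In that case $f(x)\ge cr_j^{-p}$ by (c) and $\jp{f,\nu_i}\le Cr_i^{-p}$ by (b), so this sum is also at most $C\eta t_jf(x)$. For small $\eta$ we obtain
\[
\tfrac12t_jf(x)\le\jp{f,b}\le2t_jf(x).
\]
The negative part of $b_y$ vanishes if $j=n$ and is at most $Ct_jr_j^{-3}$ otherwise. In the latter case $|y-x|\le16r_j$, so $U_y^{-4}/r_j$ is as small as we like if $C_2$ is large and $\gamma_0$ is small. Now \eqref{pot} gives
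\[
\cL(\sg b)_y\ge\tfrac14t_jU_y^2\sg(y,x)^2\ge cU_x^{-2}\delta_x(y).
\]
Thus $\Gamma(y,x)\le CU_x^2t_j\sg(y,x)$. By (a), this is \eqref{pointwise} with $2^{-\alpha_1}=1-\eta$.

\emph{Step 2: a bound on sums.} We claim that
\begin{equation}\label{ell1}
\sum_{x\in Q(y,R)}\Gamma(y,x)\le(\sigma(y)R^\gamma)^C\min(R,\xi).
\end{equation}
Enlarging $R$, we may assume $R\ge\sigma(y)^{2C_1}$. If $2R>c_0\xi$, use $\Gamma\varkappa=1$ and \eqref{kill}. Otherwise take $b=\mathbf 1_{Q(y,R)}$. Then $\cL(\sg b)\ge cRU^2b$ by \eqref{pot} and (c), and $\sg b\le CR^2$ by (b). The maximum principle gives \eqref{ell1}.

Multiplying \eqref{pointwise} and \eqref{ell1} proves \eqref{gain}.
\end{proof}

\subsection{Stability under square summable perturbations}

The next proposition is deterministic, and the perturbation in it need not be small. The essential point is that $\omega(s)=o(s^2)$ as $s\to\infty$.

\begin{prop}\label{Pstab}
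Let $u^0$ and $u$ solve the frozen equation for $W^0$ and $W$, where $\sqrt\tau\,\|W-W^0\|_2\le s$. Suppose that $u^0/M$ is $(2,\gamma_0)$-regular with bound $5$. Then for each $S\ge\max(100,s)$ there is a function $\Psi\ge0$ with
\begin{equation}\label{stab}
\Big(1-\frac2S\Big)(1-\Psi)\le\frac u{u^0}\le\Big(1+\frac2S\Big)(1+\Psi),\qquad \avg_{Q(0,r)}\Psi\le S^C\jp r^{-1/2}\quad(r\ge0).
\end{equation}
Moreover, $|\log(u_0/u_0^0)|\le\omega(s)$ for a fixed function $\omega$ with $\omega(0+)=0$ and $\omega(s)\le C(1+s)\log(2+s)$.
\end{prop}

\begin{proof}
Take $\gamma=\gamma_0$ and $\sigma(x)=S\jp x^\gamma$. Let
\[
Y=\{x:\tau|W_x-W_x^0|>\sigma(x)^{-C_3}\},\qquad \Psi(y)=\sum_{z\in Y}\frac{\sigma(z)^{C_7}}{\jp{y-z}},
\]
with $C_3$ and $C_7$ to be chosen. With $C_4=2C_3+2$, Chebyshev's inequality gives
\begin{equation}\label{count}
|Y\cap Q(z,R)|\le(\sigma(z)\jp R^\gamma)^{C_4}.
\end{equation}
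Summing over dyadic shells, $\avg_{Q(0,r)}\Psi\le S^C\sum_RR^{C\gamma}/(r+R)$, which gives the second bound in \eqref{stab}. For the first bound we may assume that $W-W^0$ has finite support. Indeed, truncation only shrinks $Y$, and the solution depends continuously on $W$ by Lemma~\ref{A1}.

\emph{Step 1: the change outside $Y$.} Let $f=\tau|W-W^0|\mathbf 1_{Y^c}$, so $\|f\|_2\le S$. By \eqref{gain} and the Cauchy--Schwarz inequality, the sites with $\jp{x-y}\ge\sigma(y)^{C'}$ contribute at most $1/(2\sigma(y))$ to $(\Gamma f)_y$, if $C'$ is large. At the other sites $\sigma(x)\ge\sigma(y)^{1/2}$, so they contribute at most $\sigma(y)^{C''-C_3/2}$. Choosing $C_3$ large, we get $\Gamma f\le1/S$.

Let $u^1$ be the solution for the potential that equals $W^0$ on $Y$ and $W$ elsewhere, and let $r=(u^1/u^0)^2$. By \eqref{tangent}, $\sup r^{\pm1}\le1+(2/S)\sup r^{\pm1}$. Hence $|u^1/u^0-1|\le2/S$, and $u^1/M$ is $(S,\gamma)$-regular with bound $10$. In Steps 2 and 3, the symbols $U$, $\sg$ and $h^1$ refer to $u^1$.

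\emph{Step 2: the change on $Y$, lower bound.} Let $\underline u=\lambda(h^1+2D\mathbf 1_Y)^{-1}1$. Raising $m$ lowers both $G$ and $u$, so $\cF[\underline u]\le\cF[u^1]-2\tau D\mathbf 1_Y\le\cF[u]$. By Lemma~\ref{Lcomp}, the resolvent identity and Lemma~\ref{A2}(a),
\[
\frac{u_y}{u_y^1}\ge\frac{\underline u_y}{u_y^1}\ge1-2D\sum_{z\in Y}\sg(y,z)U_z^2\ge1-\Psi(y)
\]
if $C_7$ is large.

\emph{Step 3: the change on $Y$, upper bound.} Put $q=\sigma^{C_5}\mathbf 1_Y$, $\varphi=\sg q$ and $\bar u=u^1(1+\varphi)$. The operator belonging to $\bar u$ is
\[
\bar h=h^1-\frac q{U^2(1+\varphi)}\le h^1 .
\]
Therefore $\cF[\bar u]\ge\cF[u^1]=\cF[u]$ outside $Y$. We show that $\bar h^{-1}(z,z)$ exceeds any given constant for $z\in Y$, if $C_5$ is large. Then $\cF[\bar u]\ge\cF[u]$ everywhere, and $u\le\bar u\le u^1(1+\Psi)$ for a suitable $C_7$.

Fix $z\in Y$ and write $\sigma=\sigma(z)$, $n=\lceil\sigma^{2C_4}\rceil+1$ and $R=\sigma^{C_6}$. For small $\gamma_0$ we have $\jp{nR}^\gamma\le\sigma^{1/C_5}$. By \eqref{count}, $Q(z,nR)$ then contains fewer than $n$ points of $Y$. So one of the shells $iR<|x-z|\le(i+1)R$, $0\le i<n$, misses $Y$. Split $q=q_{\rm in}+q_{\rm out}$ along this shell, and split $\varphi$ accordingly. Then $\sum q_{\rm in}\le n\sigma q_z$. By \eqref{count} and Lemma~\ref{A2}(a), on the support of $q_{\rm in}$,
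\[
\varphi_{\rm out}\le\sum_{R'\ge R/2\text{ dyadic}}(\sigma^2R'^\gamma)^C/R'\le1,
\]
if $C_6$ is large in terms of $C_5$. For $f=U\varphi_{\rm in}$ this gives
\[
\jp{f,\bar hf}\le\sum q_{\rm in}\,\varphi_{\rm in}\frac{1+\varphi_{\rm out}}{1+\varphi}\le2n\sigma q_z,\qquad f_z\ge U_z\sg(z,z)q_z\ge cq_z/\sigma .
\]
Thus $\bar h^{-1}(z,z)\ge f_z^2/\jp{f,\bar hf}\ge c\sigma^{C_5-2C_4-3}$, as required. This proves \eqref{stab}.

\emph{Step 4: the value at the origin.} Let $v=\log(u/u^0)$. The set $Y$ avoids $\{x:\sigma(x)^{C_3}<1/s\}$. So for fixed $S$, \eqref{count} shows that $\Psi(0)\to0$ uniformly as $s\to0$. Since $S$ is arbitrary, we may take $\omega(0+)=0$.

Now let $S=\max(100,s)$. By \eqref{stab}, $v_0\le C\log S$. For the lower bound put $U=u^0/M$. For $2\le r\le C\xi$, let $\vartheta$ be a cutoff that equals $1$ on $Q(0,r)$, vanishes outside $Q(0,2r)$, and has $|\nabla\vartheta|\le C/r$. By Lemma~\ref{A1}, $h\le CS^2h^0$. Apply this to $U\vartheta$, and write both quadratic forms in terms of their networks. Since $4\sinh^2(t/2)\ge t^2$, we obtain
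\begin{equation}\label{cacc}
\sum_{xy\subset Q(0,r)}U_xU_y(v_x-v_y)^2+\xi^{-2}\sum_{Q(0,r)}Ue^{-v}\le CS^2r .
\end{equation}
Choose $r_1=S^C$ so large that $\avg_{Q(0,r)}\Psi\le\frac14$ for $r\ge r_1$. Let $r_*\ge2$ be the smallest power of two with $r_*\ge\min(r_1,\xi)$. Then $v\ge-C\log S$ on at least half of $Q(0,r_*)$. If $r_*\ge r_1$, this follows from \eqref{stab}. Otherwise it follows from the second term in \eqref{cacc} and regularity.

By the $\ell^1$ Poincar\'e inequality, the Cauchy--Schwarz inequality, regularity and \eqref{cacc}, the mean oscillation of $v$ on $Q(0,r)$ is at most $CS$ for $2\le r\le r_*$. There are at most $C\log S$ dyadic scales between $2$ and $r_*$. Hence $v_0\ge-CS\log S$.
\end{proof}

\subsection{Regularity for all values of the field}

We use Borell's inequality \cite{Bor} in the following form. If $\PP(\zeta\in\mathcal A)\ge\frac14$, then outside an event of probability $Ce^{-t^2/4}$ there is $\zeta^0\in\mathcal A$ with $\|\zeta-\zeta^0\|_2\le t$.

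\begin{prop}\label{Preg}
Let $W=W(\zeta)$ be translation covariant, with $|W|\le D$ and
\[
\|W(\zeta)-W(\zeta')\|_2\le2\operatorname{Lip}(F)\|\zeta-\zeta'\|_2 .
\]
Let $u$ solve the frozen equation, and take $M=\exp\E\log u_0$. Let $S_\gamma$ be the least integer $S\ge2$ for which $U$ is $(S,\gamma)$-regular with bound $4$. If $\tau$ is small, then for all $\lambda\in(0,1]$, $p\in\mathbb R$ and $\gamma>0$,
\[
\E\,U_0^p\le C_p,\qquad \E\,S_\gamma^p\le C_{p,\gamma},\qquad \PP(S_{\gamma_0}=2)\ge\tfrac12 .
\]
\end{prop}

\begin{proof}
Let $\mathrm H(\lambda)$ be the statement that, for some constant $M'$, the event $\mathcal G$ that $u/M'$ is $(2,\gamma_0)$-regular with bound $5$ has probability at least $\frac12$.

The statement $\mathrm H(1)$ holds. Indeed, the solution for $W=0$ and $\lambda=1$ is constant and has $\varkappa\ge c$, so by \eqref{tangent} $u$ differs from it by a factor $1+O(\tau)$. Also, by \eqref{lam} and $4\cdot0.98^{-8}<5$, the conclusion at $\lambda$ implies $\mathrm H(\lambda')$ for $0.98\lambda\le\lambda'\le\lambda$. It therefore suffices to derive the conclusion from $\mathrm H(\lambda)$, with constants independent of $\lambda$.

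Split $\mathcal G$ at a conditional median of $\log u_0$ into two events of probability at least $\frac14$. Apply Borell's inequality and Proposition~\ref{Pstab} to each of them. Outside an event of probability $Ce^{-t^2/4}$, the variable $\log u_0$ is then within $\omega(C\sqrt\tau\,t)$ of this median. By the properties of $\omega$, all moments of $U_0^{\pm1}$ are bounded, and $\E(U_0^8+U_0^{-8})\to2$ uniformly as $\tau\to0$. Since $Z\ge2$, Markov's inequality gives
\begin{equation}\label{markov}
\sup_r\PP\big(Z(0,r)>2.5\big)\to0\qquad(\tau\to0).
\end{equation}

Next apply Borell's inequality to $\mathcal G\cap\{Z(0,r)\le2.5\}$ with $t=r^\epsilon$, and Proposition~\ref{Pstab} with $S=100r^\epsilon$. If the constant $\epsilon$ is small, then $\Psi\le0.01$ on all but a fraction $Cr^{-1/4}$ of $Q(0,r)$. Where $\Psi\le0.01$ we have $(u/u^0)^{\pm8}\le1.3$. By the moment bounds, $U^8+U^{-8}\le r^{1/8}$ on all of $Q(0,r)$, outside an event of probability $C_pr^{-p}$. So outside these exceptional events $Z(0,r)\le3.25+Cr^{-1/8}$, and hence
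\begin{equation}\label{tail}
\PP\big(Z(0,r)>4\big)\le C_pr^{-p}\qquad\text{for all }p .
\end{equation}
By stationarity, $\PP(S_\gamma>S)\le C\sum_{r\ge S}r^{3/\gamma}\,\PP(Z(0,r)>4)$. By \eqref{tail} this bounds the moments of $S_\gamma$. For $S=2$ and $\gamma=\gamma_0$, the sum tends to zero as $\tau\to0$, by \eqref{markov}, \eqref{tail} and dominated convergence.
\end{proof}

\section{Proofs of the main results}\label{S5}

The solution of \eqref{H} on $\Z^3$ solves the frozen equation with $W_x=V_x+g\,\Theta(\beta h)(x,x)$. Since $\|\Theta(\beta h)-\Theta(\beta h')\|_{\rm HS}\le\frac\beta{12}\|m-m'\|_2$, Lemma~\ref{A1} shows that this $W$ meets the hypotheses of Proposition~\ref{Preg}. So the conclusions of that proposition hold for the Hartree solution, uniformly in $a$ and $\lambda$. From now on $\beta$ is fixed and constants may depend on it.

\begin{proof}[Proof of Theorem~\ref{T2}]
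The moment bound is part of Proposition~\ref{Preg}. Let $E\le1$ and $G_E=(h+E)^{-1}$. Then $0\le G_E\le G$ entrywise, and $G_EU\le U/E$. With $S=S_{\gamma_0}$ and $r=\max(E^{-1/2},S^{C_1})$, Lemma~\ref{A2}(a),(b) give
\[
\sum_yG_E(0,y)^2\le U_0^2\sum_{|y|\le r}\sg(0,y)^2U_y^2+\frac{CU_0}r\sum_yG_E(0,y)U_y\le S^CE^{-1/2}.
\]
Hence $\mathcal N(E)\le4E^2\,\E\,G_E^2(0,0)\le CE^{3/2}$.

For the lower bound, take a grid of well separated cubes of radius $2r$, where $r\approx CE^{-1/2}$. A positive fraction of them has $Z\le4$. Each such cube carries a function $U\vartheta$, with $\vartheta$ a cutoff, whose Rayleigh quotient is at most $C(r^{-2}+\xi^{-2})\le E$. By the min-max principle, $\mathcal N(E)\ge cr^{-3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
\emph{Step 1: a differential inequality.} We show that, for every $\delta\in(0,1)$,
\begin{equation}\label{ode}
c_\delta\,\ell^{1-\delta}\le\partial_a\log M\le C_\delta\,\ell^{1+\delta}.
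\end{equation}
Let $\sigma(y)=S_\gamma\jp y^\gamma$ and $\Phi(y)=\jp y^{1/2}$. The function $\min(\sg(y,\cdot),t)$ has energy at most $t$. So by Lemma~\ref{A2}(a), the edges at distance at least $R$ from $y$ have $p_y$-probability at most $\sigma(y)^C/R$. Since $|\Phi(y)-\Phi(z)|\le|y-z|^{1/2}$, the bound on $T$ and \eqref{kill} give, for some exponent $C_8$,
\[
|\cL_q\Phi-\varkappa_q\Phi|\le\sigma^{C_8},\qquad \sigma^{-C_8}\ell^{-1}\le\varkappa_q\le\sigma^{C_8}\ell^{-1}.
\]
Let $\bar\sigma$ be the maximum of $\sigma$ on the set $\{\Phi\le2\ell\sigma^{2C_8}\}$. For small $\gamma$ we have $\bar\sigma\le S_\gamma^2(2\ell)^{4\gamma}$. Treating this set and its complement separately, we find
\[
\cL_q\big(\Phi+2\ell\bar\sigma^{2C_8}\big)\ge1,\qquad \cL_q(\ell-\Phi)\le2\bar\sigma^{C_8}.
\]
By the maximum principle of Lemma~\ref{Lq},
\[
\frac{\ell-1}{2\bar\sigma^{C_8}}\le(\cL_q^{-1}1)_0\le1+2\ell\bar\sigma^{2C_8}.
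\]
Take expectations, use \eqref{deriv}, and choose $\gamma$ small in terms of $\delta$. This proves \eqref{ode}.

\emph{Step 2: integration.} For a constant right-hand side $a'$, the solution of the frozen equation is constant and satisfies
\[
u^2=a'+\tau m-(-\Delta+m)^{-1}(0,0),\qquad m=\lambda/u .
\]
Thus $u^2\ge a'-a_0$, and $u=O(\lambda)$ if $a'<a_0$. By Lemma~\ref{Lcomp}, as $\lambda\downarrow0$, $M$ stays bounded below if $a>a_0+\tau D$, and $M=O(\lambda)$ if $a<a_0-\tau D$. So for small $\lambda$ there is a unique $a_\lambda\in J$ at which $M=\lambda^{1/5}$.

Put $\varepsilon=\max(M^2,\xi^{-1})$, which is comparable to $\ell^{-1}$. It equals $M^2$ for $a\ge a_\lambda$, it equals $\xi^{-1}=(\lambda/M)^{1/2}$ for $a\le a_\lambda$, and its value at $a_\lambda$ is $\lambda^{2/5}$. Integrating \eqref{ode} at fixed $\lambda$ gives
\begin{equation}\label{eos}
c_\delta\big(\varepsilon^{1+\delta}-\lambda^{2(1+\delta)/5}\big)\le|a-a_\lambda|\le C_\delta\,\varepsilon^{1-\delta}.
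\end{equation}
If $\lambda/2\le\lambda'\le\lambda$, then $\varepsilon\le C\lambda^{2/5}$ at the point $(a_\lambda,\lambda')$, by \eqref{deriv}. So \eqref{eos} gives $|a_\lambda-a_{\lambda'}|\le C_\delta\lambda^{2(1-\delta)/5}$. Consequently $a_c:=\lim_{\lambda\downarrow0}a_\lambda$ exists, and
\[
|a_\lambda-a_c|\le C_\delta\lambda^{2(1-\delta)/5},\qquad |a_c-a_0|\le\tau D .
\]
For $a\ne a_c$, letting $\lambda\downarrow0$ in \eqref{eos} shows that $\lim\varepsilon$ is positive and equals $|a-a_c|^{1+o(1)}$. For $a=a_c$ we get $\varepsilon=\lambda^{2/5+o(1)}$, and therefore $M=\lambda^{1/5+o(1)}$. By Theorem~\ref{T2}, $\E u_0^2$ is comparable to $M^2$, and $\E u_0$ is comparable to $M=\lambda\xi^2$. This proves the statements on $\rho_0$, $\chi$, $\xi$ and the critical isotherm. It also shows that $\rho_0>0$ exactly when $a>a_c$.

\emph{Step 3: the two-point function.} The bounds for $|x|\le c\xi$ follow from $G(0,x)=U_0\sg(0,x)U_x$, Lemma~\ref{A2}(a),(c) and Proposition~\ref{Preg}. For the decay, let $f=\sg(0,\cdot)$ and $\psi(x)=\exp\big(c\jp x^{1-\gamma}/(\xi S_\gamma)\big)$. Since $U\le C\sigma$, for small $c$ we have
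\[
\sum_xk_x\psi_x^2f_x^2\le\jp{\psi f,A\psi f}=\psi_0^2f_0+\sum_{xy}c_{xy}f_xf_y(\psi_x-\psi_y)^2\le\psi_0^2f_0+\frac12\sum_xk_x\psi_x^2f_x^2 .
\]
Hence $G(0,x)\le\xi\,\sigma(x)^C/\psi(x)$. Choose $\gamma$ small in terms of $\delta$ and use that $S_\gamma$ has all moments.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
We compare $h_L$ with the solution $(h,u)$ of \eqref{H} on $\Lambda_L$ at a field $\lambda>0$. Put $\mathcal C=h^{-1}+|u\rangle\langle u|$ and $\delta m=m_L-m$, and let $\delta\rho$ be the diagonal of $\mathcal C-h_L^{-1}$. Subtracting the two equations \eqref{frozen} gives
\begin{equation}\label{drho}
\|\delta\rho+\tau\,\delta m\|_2\le\tfrac{\beta^2}{12}\|\delta m\|_2\le\tfrac\tau2\|\delta m\|_2 .
\end{equation}

\emph{Step 1: locality.} Since $h\ge c\lambda$, the Combes--Thomas bound gives $G(x,y)\le C\lambda^{-1}e^{-c\sqrt\lambda|x-y|}$ for solutions on $\Z^3$. Let $\epsilon>0$ be small and $\lambda\ge L^{-2+2\epsilon}$. The periodic extension of $u$ then solves \eqref{H} on $\Z^3$ for the periodized potential, up to a change of the potential that is smaller than every power of $L$. Interpolate linearly between potentials and use the last bound in \eqref{deriv}. Up to an error of the same kind, $u_x$ equals the solution on $\Z^3$ for any potential that is bounded by $\|F\|_\infty$ and agrees with the periodized one on $Q(x,L^{1-\epsilon/2})$.

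\emph{Step 2: the gap.} Let $\mu>\mu_c$ and $\lambda=L^{-2+2\epsilon}$, so that $M\ge c$. Step 1, Theorem~\ref{T2}, Hoeffding's inequality and the Borel--Cantelli lemma show that almost surely
\[
L^{-3}\|u\|_2^2\to\beta\rho_0,\qquad L^{-\epsilon}\le u\le C\quad\text{for large }L .
\]
Put $\eta=(1+\lambda\sum_xu_x)^{-1}$ and $h'=h-(1-\eta)\lambda/u$. Let $0=e_0<e_1\le\dots$ be the eigenvalues of the form $\sum_{xy}u_xu_y(\varphi_x-\varphi_y)^2$ relative to $\lambda\sum_xu_x\varphi_x^2$. Comparison with the free Laplacian gives $e_j\ge cL^{-4\epsilon}j^{2/3}$. In the corresponding eigenbasis one sees that $h'\mathcal C$ has the eigenvalues $1$ and $(e_j+\eta)/(e_j+1)$, $j\ge1$.

For a matrix with positive eigenvalues $z_j$ let $\mathcal D=\sum_j(z_j-1-\log z_j)\ge0$. Then $\mathcal D(h'\mathcal C)\le\sum_{j\ge1}e_j^{-2}\le CL^{8\epsilon}$. The determinants cancel in the identity
\[
\mathcal D(h_L\mathcal C)+\mathcal D(h'h_L^{-1})-\mathcal D(h'\mathcal C)=\tr(h_L-h')(\mathcal C-h_L^{-1})=\jp{\delta m+(1-\eta)\lambda/u,\ \delta\rho}.
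\]
By \eqref{drho}, the right-hand side is at most $-\frac\tau4\|\delta m\|_2^2+C\|\lambda/u\|_2^2$, and $\|\lambda/u\|_2^2\le L^{-1+6\epsilon}$. Therefore
\begin{equation}\label{three}
\|\delta m\|_2^2\le CL^{8\epsilon},\qquad h'\le CL^{8\epsilon}h_L,\qquad \jp{u,h_Lu}\le CL^{8\epsilon}.
\end{equation}
The $j$th eigenvalue of $h'$ is at least $cL^{-2\epsilon}(j/L^3)^{2/3}$ for $j\ge2$. Denoting the eigenvalues of $h\ge h'$ by $E^j$, we conclude that
\begin{equation}\label{weyl}
\min(E_L^j,E^j)\ge cL^{-10\epsilon}(j/L^3)^{2/3}\qquad(j\ge2).
\end{equation}
By \eqref{three}, the vector $u/\|u\|_2$ has energy at most $CL^{-3+8\epsilon}$ with respect to $h_L$. Since $\epsilon$ is arbitrary, this and \eqref{weyl} prove the gap bound. They also give $\|\varphi_L^1-u/\|u\|_2\|_2\to0$. As $u/\|u\|_2\le CL^{-3/2}$, the statement on the sets $A_L$ follows.

\emph{Step 3: the occupation of the ground state.} By \eqref{drho} and \eqref{three}, $\tr h_L^{-1}=\tr h^{-1}+\|u\|_2^2+o(L^3)$. By \eqref{weyl}, the eigenvalues with $2\le j\le L^{5/2}$ contribute $O(L^{17/6+10\epsilon})$ to each trace, and $1/E^1\le CL^2$. The Hoffman--Wielandt inequality gives $\sum_j(E_L^j-E^j)^2\le\|\delta m\|_2^2$. So the contributions of $j>L^{5/2}$ to the two traces differ by $O(L^{13/6+24\epsilon})$. Hence $1/E_L^1=\|u\|_2^2+o(L^3)$, that is, $n_L^1/L^3\to\rho_0$.

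\emph{Step 4: the other states.} Now let $\mu$ be arbitrary and keep $\lambda$ fixed. Since $\tr(h_L-h)(h^{-1}-h_L^{-1})\ge0$, we have $\jp{\delta m,\delta\rho}\ge-\jp{u,hu}$. By \eqref{drho}, $\|\delta m\|_2^2\le C\lambda L^3$. For $0<t\le1$ it follows that
\[
\tr\big[h_L^{-1}-(h_L+t)^{-1}\big]\le\|u\|_2^2+\tr\big[h^{-1}-(h+t)^{-1}\big]+Ct^{-2}\sqrt\lambda\,L^3 .
\]
Step 1, the ergodic theorem and $\mathcal N(E)\le CE^{3/2}$ give, almost surely,
\[
\limsup_{L\to\infty}\frac1{L^3}\Big(\frac1{E_L^1}+\frac12\sum_{j\ge2:\,E_L^j\le t}\frac1{E_L^j}\Big)\le\E\,u_0^2+C\sqrt t+Ct^{-2}\sqrt\lambda .
\]
Let $\lambda\downarrow0$ and then $t\downarrow0$ along sequences. For $\mu\le\mu_c$ the right-hand side tends to zero. For $\mu>\mu_c$ it tends to $\beta\rho_0$, which by Step 3 is exhausted by the first term. This completes the proof.
\end{proof}

\appendix
\section{Miscellaneous results}\label{SA}

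\begin{lemma}\label{A1}
Let $a\in J$, $\tau\le1$, $|V|\le\|F\|_\infty+1$ and $|W|\le D$. The Hartree equation and the frozen equation each have a unique solution on $\Lambda_L$ for $\lambda\in[0,1]$, and a unique admissible solution on $\Z^3$ for $\lambda\in(0,1]$. For $\lambda>0$ these solutions satisfy \eqref{apriori}. They are differentiable in $\ell^\infty$ with respect to the potential, $a$ and $\lambda$, and continuous under pointwise convergence of the potential. The map from the potential to $m$ is $1$-Lipschitz for the $\ell^2$ distance. For the frozen equation, $\sqrt\tau\,\|W-W^0\|_2\le s$ implies $h\le(2+s^2/4)h^0$.
\end{lemma}

\begin{proof}
Up to a shift of $\mu$, the frozen equation is \eqref{H} with $(\beta E)^{-1}$ in place of $\cB(E)$ and $W$ in place of $V$. Let $f$ denote either of the two functions, and let $\tilde f'=-f$. On $\Lambda_L$, the equation characterizes the minimizer of the strictly convex function
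\[
m\mapsto\tr\tilde f(h)+\beta^{-1}\lambda^2\jp{1,h^{-1}1}+\frac1{2g}\|m-V+\mu\|_2^2
\]
on $\{h>0\}$. This function diverges at the boundary and at infinity.

Let $x$ maximize $\rho_x=G(x,x)+u_x^2$. The matrix $\mathcal C=G+|u\rangle\langle u|$ is positive, so $\mathcal C(y,x)\le\rho_x$. Hence $m_x\rho_x\le(h\mathcal C)(x,x)\le1+\sqrt{\rho_x}$. If $m_x\ge D$, then $\rho_x\ge a$ by \eqref{frozen}. In either case $m_x\le C$. By \eqref{frozen}, $x$ also maximizes $m-W$, so $-6\le m\le C$ and $\rho\le C$ everywhere. The remaining bounds in \eqref{apriori} follow from $G(y,y)\ge(6+m_y)^{-1}$ and $(6+m_y)u_y=\lambda+\sum_{z\sim y}u_z$. Since $h\ge c\lambda$, the kernels of $G$ and $f(h)$ decay exponentially, uniformly in $L$. So every limit point as $L\to\infty$ is a solution on $\Z^3$.

The derivative of $m\mapsto f(h)(x,x)+\beta^{-1}(\lambda h^{-1}1)_x^2$ is $-K$, where $K$ is symmetric and has an exponentially decaying kernel. It is positive semidefinite because $f$ is decreasing and $G\ge0$. For two solutions, averaging $K$ along the segment between them gives
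\[
(1+g\bar K)(m'-m)=V'-V .
\]
Since $1+g\bar K\ge1$, its inverse is a contraction on $\ell^2$. By the Combes--Thomas argument the inverse has an exponentially decaying kernel, so it is also the inverse on $\ell^\infty$. This gives uniqueness, continuity and the Lipschitz bound. Differentiability follows from the implicit function theorem.

For the frozen equation put $\delta m=m-m^0$ and $X=(G^0)^{1/2}\delta m\,(G^0)^{1/2}$. By the resolvent identity,
\[
\tr\frac{X^2}{1+X}=\tr(\delta m\,G^0\delta m\,G)\le\beta\jp{\delta m,\bar K\delta m}=\tau\jp{\delta m,W-W^0-\delta m}\le\frac{s^2}4 .
\]
Hence $X\le1+s^2/4$.
\end{proof}

We use \cite[Theorem 1.3]{ADS} with $d=3$ and $p=q=4$, in the following form. If a positive function is harmonic on $Q(x,r)$ for conductances $c_e$, then its values on $Q(x,r/6)$ are comparable. The constant depends only on an upper bound for the averages of $c_e^4$ and $c_e^{-4}$ over the edges meeting $Q(x,r)$.

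\begin{lemma}\label{A2}
Let $u$ satisfy \eqref{apriori} and let $U$ be $(S,\gamma)$-regular. Let $\sg_0\ge\sg$ be the Green function of the network without the edges to $\partial$. There are $C_1,c_0,\alpha>0$ such that the following holds whenever $r\ge\sigma(x)^{C_1}$.
\begin{enumerate}[\rm(a)]
\item $\sg_0(x,y)\le\sigma(x)^C/\jp{x-y}$ for all $y$, and $c\le|x-y|\,\sg_0(x,y)\le C$ if $|x-y|\ge\sigma(x)$.
\item $\sum_{z\in Q(x,r)}\sg_0(y,z)^2(1+U_z^2)\le Cr$ for all $y$.
\item $\sg(x,y)\ge c/r$ if $|x-y|\le r\le c_0\xi$.
\item $|\sg(y,z)-\sg(y,x)|\le C(r/R)^\alpha\sg(y,x)$ if $|z-x|\le r\le R\le c_0\xi$ and $|y-x|\ge8R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $R\ge\sigma(x)$. The capacity of $Q(x,R)$ is comparable to $R$. For the upper bound use a cutoff function. For the lower bound use a unit flow of size $O(|e-x|^{-2})$ and the bound on the averages of $c_e^{-1}$. The reciprocal of the capacity lies between the extreme values of $\sg_0(x,\cdot)$ on the boundary of the cube. These values are comparable, by the Harnack inequality along a bounded chain of cubes, or by \eqref{apriori} if $R$ is bounded. This proves the second statement. The first follows because the current through any edge is at most one, and a straight path from $x$ of length $\lceil\sigma(x)\rceil$ has resistance at most $\sigma(x)^C$.

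(b) If $C_1$ is large and $\gamma_0$ is small, then $\sigma^C\le r$ on $Q(x,2r)$. If $|y-x|>2r$, apply (a) at $z$. Otherwise apply (a) at $y$ and sum over dyadic shells around $y$, using regularity.

(c) By (a) and the minimum principle, $\sg_0(x,y)\ge c/r$. Moreover,
\[
(\sg_0-\sg)(x,y)=\sum_z\sg_0(x,z)k_z\sg(z,y)\le C/\xi .
\]
Here we used (b) and the Cauchy--Schwarz inequality for $|z-x|\le\xi$, and (a) and $\sg k=1$ for the other $z$. Choose $c_0$ small.

(d) By (b), $\sg_0(k\mathbf 1_{Q(x,r')})\le C(r'/\xi)^2$ for $r'\ge r$. So for small $c_0$, the solution $\psi$ of $A\psi=0$ on $Q(x,6R)$ with boundary values $1$ lies in $[\frac12,1]$. Let $f=\sg(y,\cdot)$. Then $f/\psi$ is harmonic on $Q(x,6R)$ for the conductances $c_{zz'}\psi_z\psi_{z'}$, and the Harnack inequality gives $f\le Cf(x)$ on $Q(x,R)$. For $r\le r'\le R$, the function $f$ therefore differs from its harmonic replacement on $Q(x,r')$ by at most $C(r'/\xi)^2f(x)$. Applying the Harnack inequality to the replacement, we get
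\[
\operatorname{osc}_{Q(x,r'/8)}f\le(1-c)\operatorname{osc}_{Q(x,r')}f+C(r'/R)^2f(x).
\]
Iterating this inequality proves (d).
\end{proof}

\end{document}
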